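\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{note}{Note}
\newcommand{\ent}{\mathcal{H}}
\newcommand{\E}{\mathsf{E}}
\newcommand{\Cx}{\mathbb{C}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\smin}{\sigma_{\min}}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\tr}{tr}

\title{Gaussian Fading Can Be the Best Fading:\\
The Capacity of Underspread MIMO Channels\\ of Arbitrary Fading Law}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Noncoherent flat-fading channels with $M$ transmit and $N\ge M$ receive antennas are studied. The fading is stationary, bandlimited, and of full rank. It need not be Gaussian, and its entries may be arbitrarily dependent. It is shown that, for normalized Doppler bandwidths up to roughly $1/M^2$, capacity equals $M\log\mathrm{SNR}$, minus the entropy rate of the fading matrix quantized at noise level, plus the entropy rate of its column space quantized at the same level. The error is $o(\log\mathrm{SNR})$ for every such law, and it is bounded if the log-determinant of the fading is integrable. The range of bandwidths is optimal up to a factor that tends to one as $M$ grows. It follows that, for $N=M$, Gaussian fading has the smallest pre-log among all laws of a given matrix-valued spectrum. For $N>M$ and a spatially white spectrum, it has the \emph{largest}. The formula extends to channels with feedback and to multiple-access channels.
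\end{abstract}

\section{Introduction}

We ask how much capacity a multiple-input multiple-output (MIMO) link loses when its two ends know only the law of the fading. The channel is flat and peak-power limited, and the fading is stationary. The customary first measure of the loss is the pre-log, the coefficient with which capacity grows in the logarithm of the signal-to-noise ratio (SNR).

Lapidoth \cite{L05} found the pre-log of single-antenna Gaussian fading. Koch and Lapidoth \cite{KL10} proved that no stationary ergodic law with the same spectrum and no atom at zero does worse, and they carried this over to several independently fading transmit antennas and one receive antenna. They left open the value of the pre-log for non-Gaussian fading, and did not address several receive antennas.

For several receive antennas, work has concentrated on Gaussian fading. Upper bounds appear in \cite{KL05}. For spatially independent and identically distributed (IID) Rayleigh fading of bandwidth $\beta$, Etkin and Tse \cite{ET06} proved that the pre-log $m(1-m\beta)$ is achievable, where $m=\min\{M,N\}$. This parallels the block-fading formula of Zheng and Tse \cite{ZT02}. Salim and Slock \cite{SS08} state that this expression, with the number of active antennas optimized, is the pre-log. The later paper \cite{AKG} lists the problem as open, and Theorem~\ref{thm:ray} below contradicts the stated formula when $N>M$. In correlated block-fading models, extra receive antennas are known to increase the pre-log \cite{M13,K14}.

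Here we determine the capacity of underspread channels with $N\ge M$ for an \emph{arbitrary} fading law, to within a constant under a mild integrability condition. The answer involves two entropy rates of the fading and no optimization. It shows that Gaussian fading remains the worst fading for square channels, whatever the spatial correlation. It also shows that this principle fails as soon as $N>M$, in general even when all fading coefficients are independent.

The main difficulty is the converse. A transmitter can choose degenerate inputs that excite only part of the fading, so that less of the fading has to be learned. We show that it then loses at least as much output entropy as it saves.

Sections~\ref{sec:model} and~\ref{sec:cap} introduce the channel and the quantities of interest. The results are stated in Section~\ref{sec:main} and proved in Section~\ref{sec:proofs}. Section~\ref{sec:ext} treats feedback and multiple access, and Section~\ref{sec:sum} discusses the results and what remains open.

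\section{Channel Model}\label{sec:model}

Let $1\le M\le N$. The input $x_k\in\Cx^M$ produces the output
\begin{equation}
Y_k=\sqrt\rho\,H_kx_k+Z_k\in\Cx^N,
\end{equation}
where $\rho\ge1$ is the SNR. The noise vectors $Z_k$ are IID $\mathcal{CN}(0,I)$ and independent of the fading. The fading $\{H_k\}$ is a stationary process of $N\times M$ matrices with
\[
\E\|H_k\|^2\le MN,\qquad \Pr[\rank H_k=M]=1 .
\]
Norms are Euclidean or Frobenius norms, and $\smin$ denotes the smallest singular value. We write $P_k$ for the orthogonal projector onto the column space of $H_k$.

The fading has \emph{bandwidth} $\beta\in(0,1)$. This means that there is a closed interval $\mathcal I$ of length $\beta$ such that every entry $\{A_k\}$ of the fading satisfies
\[
\E[A_{k+j}A_k^*]=\int_{\mathcal I}e^{2\pi ij\lambda}\,d\nu(\lambda),\qquad j\in\mathbb Z,
\]
for some measure $\nu$, the \emph{spectrum} of that entry. A nonzero mean counts as a spectral line at zero. For a maximum normalized Doppler shift $f_D$ one can take $\beta=2f_D$.

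Let $F$ be the $MN\times MN$ spectral distribution function of $\{H_k-\E H_k\}$, and let $F'$ be its almost-everywhere derivative. The fading is \emph{spatially white} if it has zero mean and $F$ is a scalar function times the identity. Its \emph{Gaussian counterpart} is the process with the same mean and the same $F$ whose centered part is circularly-symmetric Gaussian.

\section{Channel Capacity and the Pre-Log}\label{sec:cap}

Capacity and pre-log are defined by
\begin{equation}\label{eq:C}
C(\rho)=\varlimsup_{n\to\infty}\frac1n\sup I(X_1^n;Y_1^n),\qquad
\Pi=\varlimsup_{\rho\to\infty}\frac{C(\rho)}{\log\rho},
\end{equation}
where the supremum is over inputs with $\|X_k\|\le1$ almost surely. For ergodic fading, $C(\rho)$ has its usual operational meaning (cf.\ \cite[Sec.~3]{KL10}). Our proofs use only stationarity, and all bounds hold equally for the limit inferior in $n$.

We write $\ent$ for entropy and $h$ for differential entropy. Let $[A]$ be the result of rounding the real and imaginary parts of all entries of $A$ to the nearest integers. For a stationary process $\{A_k\}$ of finite second moment, set
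\begin{equation}
r_A(\rho)=\lim_{n\to\infty}\frac1n\,\ent\bigl([\sqrt\rho A_1],\dots,[\sqrt\rho A_n]\bigr).
\end{equation}
The limit of $r_A(\rho)/\log\rho$, when it exists, is the information dimension rate of Geiger and Koch \cite{GK19}, counted in complex dimensions. Deep fades enter our bounds through
\begin{equation}
\Delta(\rho)=\E\log\bigl(1+\min\{\rho,\smin(H_1)^{-2}\}\bigr).
\end{equation}
By dominated convergence, $\Delta(\rho)=o(\log\rho)$. If $\E\log\det(H_1^\dagger H_1)>-\infty$, then $\Delta$ is bounded.

\section{Main Results}\label{sec:main}

The admissible bandwidths are described by
\begin{equation}\label{eq:gamma}
\gamma_M=\min_{m\in\{1,\dots,M\}}(M+m-1)\Bigl(M+\frac Mm-1\Bigr).
\end{equation}
Thus $\gamma_1,\dots,\gamma_4=1,6,14,25$. Choosing $m=\lceil\sqrt M\rceil$ gives $\gamma_M<(M+\sqrt M)^2$. For $M\ge2$ we have $m+M/m\ge3$ and hence $\gamma_M\ge M(M+1)$.

\begin{theorem}\label{thm:main}
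Let $\beta<1/\gamma_M$. There is a constant $c$, depending only on $M$, $N$, and $\beta$, such that for every fading law as in Section~\ref{sec:model} and every $\rho\ge1$,
\begin{equation}\label{eq:main}
\bigl|\,C(\rho)-\bigl(M\log\rho-r_H(\rho)+r_P(\rho)\bigr)\bigr|\le c\,\bigl(1+\Delta(\rho)\bigr).
\end{equation}
In particular,
\begin{equation}\label{eq:prelog}
\Pi=M-\varliminf_{\rho\to\infty}\frac{r_H(\rho)-r_P(\rho)}{\log\rho}.
\end{equation}
\end{theorem}
\begin{proof} See Section~\ref{sub:main}. \end{proof}

In a square channel the column space is constant, so $r_P=0$. Gaussian fading is then the worst.

\begin{corollary}\label{cor:square}
Let $N=M$ and $\beta<1/\gamma_M$. Then
\begin{equation}\label{eq:square}
C(\rho)\ge M\log\rho-\int_{-1/2}^{1/2}\log\det\bigl(I+\rho F'(\lambda)\bigr)\,d\lambda-c\,\bigl(1+\Delta(\rho)\bigr).
\end{equation}
The capacity of the Gaussian counterpart differs from the sum of the first two terms by a bounded function of $\rho$. Its pre-log $\Pi_{\rm G}$ therefore satisfies
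\[
\Pi\ge\Pi_{\rm G}=M-\int_{-1/2}^{1/2}\rank F'(\lambda)\,d\lambda .
\]
\end{corollary}
\begin{proof} See Section~\ref{sub:square}. \end{proof}

With more receive than transmit antennas, the picture is different.

\begin{theorem}\label{thm:ray}
Let $N>M$ and $\beta<\min\{1/\gamma_M,1/2\}$. Let the entries of the fading be independent, zero-mean, circularly-symmetric Gaussian processes. Assume that, for each $t$, the supports of the spectra of all entries in column $t$ have the same convex hull $\mathcal I_t\subseteq\mathcal I$, of length $\beta_t$. Then
\begin{equation}
\Pi\ge M-\sum_{s<t}|\beta_s-\beta_t|.
\end{equation}
Equality holds if the spectrum of every entry in column $t$ has a positive derivative almost everywhere on $\mathcal I_t$, for each $t$.
\end{theorem}
\begin{proof} See Section~\ref{sub:ray}. \end{proof}

Thus the loss is governed by the \emph{differences} between the Doppler bandwidths of the transmit antennas. Spatially white Gaussian fading has no loss at all. Since no law can exceed the coherent pre-log $M$, it is the best fading of its spectrum. Other laws can be markedly worse.

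\begin{note}\label{note:worst}
Let $N>M$ and $\beta<\min\{1/\gamma_M,1/2\}$. Every law satisfies $\Pi\ge M-M^2\beta$. For every $\epsilon\in(0,\beta)$ there is an ergodic, spatially white law with $\Pi\le M-M^2(\beta-\epsilon)$, although its Gaussian counterpart has pre-log $M$.
\end{note}
\begin{proof} See Section~\ref{sub:worst}. \end{proof}

\begin{note}\label{note:indep}
Independence does not restore the worst-case property. If $N>M\ge2$ and $\beta<1/\gamma_M$, there is an ergodic law with independent entries whose pre-log is strictly smaller than that of its Gaussian counterpart.
\end{note}
\begin{proof} See Section~\ref{sub:indep}. \end{proof}

\begin{note}\label{note:sharp}
Let $N=M\ge2$ and $1/M^2<\beta<1/(M(M-1))$. Then \eqref{eq:prelog} fails for spatially IID Rayleigh fading with a flat spectrum on $\mathcal I$. Hence the threshold $1/\gamma_M$ cannot be increased by more than the factor $(1+M^{-1/2})^2$.
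\end{note}
\begin{proof} See Section~\ref{sub:sharp}. \end{proof}

\section{Proofs}\label{sec:proofs}

Section~\ref{sub:prelim} collects the tools. The remaining subsections prove the results in the order in which they were stated.

\subsection{Preliminaries}\label{sub:prelim}

We fix $\rho$ and let $n$ be large. The supremum in \eqref{eq:C} is nondecreasing in $n$, so we may restrict $n$ to the multiples of a fixed integer. A symbol without time index denotes the sequence over $k=1,\dots,n$, and algebraic operations act termwise. We abbreviate
\[
\hat H=[\sqrt\rho H],\qquad \hat P=[\sqrt\rho P].
\]
The letter $c$ denotes constants that depend only on $M$, $N$, and $\beta$. We write $a\lesssim b$ if
\[
a\le b+c\,(1+\Delta(\rho))\,n+o(n),
\]
where the $o(n)$ term may depend on $\rho$ and on the fading law, but not on the input.

For a random sequence of vectors or matrices, let
\[
L(A)=\sum_{k=1}^n\E\log\det(I+A_k^\dagger A_k).
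\]
We call $A$ \emph{negligible} if $L(A)\lesssim0$, or equivalently if $\sum_k\E\log(1+\|A_k\|^2)\lesssim0$. The following facts require no independence and will be used freely.
\begin{itemize}
\item Sums and products of negligible sequences are negligible. So is any sequence dominated in norm by a negligible one.
\item If $E$ is negligible, then $L(A+E)\lesssim L(A)$ and $L(AE)\lesssim L(A)$. Indeed, $(A+E)^\dagger(A+E)\preceq2A^\dagger A+2\|E\|^2I$ and $AEE^\dagger A^\dagger\preceq\|E\|^2AA^\dagger$.
\item By Jensen's inequality, a sequence of expected energy at most $cn+o(n)$ is negligible. This covers $H$, $Z$, the input, and all rounding errors.
\item The sequence $\min\{\sqrt\rho,1/\smin(H)\}$ is negligible. If $\min\{\sqrt\rho,a\}$ and $\min\{\sqrt\rho,b\}$ are negligible for positive $a,b$, then so is $\min\{\sqrt\rho,ab\}$.
\end{itemize}

A \emph{copy of $A$ given $B$} is a random element $A'$ such that $A$ and $A'$ are conditionally IID given $B$. Then $(A',B)$ has the law of $(A,B)$, and $\ent(f(A)|B)=\ent(f(A)|B,A')$ for discrete $f(A)$. This device is standard in entropic additive combinatorics; see, e.g., \cite{T10}.

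\begin{lemma}\label{lem:maxent}
Let $A$ be a random $m\times p$ complex matrix and $\alpha>m+p-1$. Then $h(A)$ and $\ent([A])$ are at most $\alpha\,\E\log\det(I+A^\dagger A)$ plus a constant depending on $m,p,\alpha$. Consequently, if a sequence $A$ differs from a function of $B$ by a negligible sequence, then $\ent([A]|B)\lesssim0$ and $h(A|B)\lesssim0$.
\end{lemma}
\begin{proof}
Say $m\le p$. Lebesgue measure induces on the eigenvalues $\lambda_i$ of $AA^\dagger$ a density proportional to $\prod_i\lambda_i^{p-m}\prod_{i<j}(\lambda_i-\lambda_j)^2$. This has degree $m+p-2$ in each variable, so $\det(I+A^\dagger A)^{-\alpha}$ is integrable. It varies by a bounded factor within each rounding cell, so it is also summable over the lattice. The first claim follows by bounding entropy by the cross-entropy with respect to this function, normalized. For the second claim, subtract the function of $B$ (or its rounding) and apply the first claim at each time.
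\end{proof}

For an interval $J$, let $\V(J)\subseteq\Cx^n$ be the span of the tones $k\mapsto e^{2\pi ijk/n}$ with $j\in\mathbb Z$ and $j/n\in J$. A random sequence is \emph{$b$-limited} if all its entries lie in $\V(J)$ for a deterministic $J$ of length $b$. A homogeneous polynomial of degree $d$ in sequences from $\V(J)$ lies in $\V(dJ)$.

Let $A$ be a stationary scalar process with spectrum in some interval. Let $J$ be that interval extended by $\epsilon$ on both sides, and let $\tilde A$ be the orthogonal projection of $A_1^n$ onto $\V(J)$. A complex exponential with frequency in the original interval has energy at most $1/(n\sin^2\pi\epsilon)$ along each of the at most $n$ discarded tones. Integrating over the spectrum gives
\begin{equation}\label{eq:leak}
\sum_{k=1}^n\E|A_k-\tilde A_k|^2\le\frac{\E|A_1|^2}{\sin^2\pi\epsilon}.
\end{equation}
In particular, $\sqrt\rho(A-\tilde A)$ is negligible. A tilde always denotes this projection, applied entrywise.

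The next two lemmas will be used with $b$ and $\theta$ determined by $M$ and $\beta$.

\begin{lemma}\label{lem:sample}
Let $A$ be a $b$-limited sequence of $m\times M$ matrices, and let $(M+m-1)b<\theta<1$. Then $\ent([A])\lesssim\theta L(A)$.
\end{lemma}
\begin{proof}
Choose integers $q<p$ and a number $\alpha>M+m-1$ with $b<q/p$ and $\alpha q/p\le\theta$. Let $p$ divide $n$, and let $\Lambda$ consist of the times in $q$ consecutive residue classes modulo $p$.

For large $n$, every $a\in\V(J)$ with $|J|=b$ can be written as $a_k=\sum_{l=0}^{q-1}e^{2\pi ilk/p}f_{l,k}$, where all $f_l$ lie in the span of the same $n/p$ consecutive tones. On the residue class $j$, the sequence $a$ agrees with $\sum_le^{2\pi ilj/p}f_l$. The latter lies in the same span and thus has exactly a fraction $1/p$ of its energy on that class. The $q\times q$ Vandermonde matrix $(e^{2\pi ilj/p})_{j,l}$ is invertible, so
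\[
\sum_{k=1}^n|a_k|^2\le c\sum_{k\in\Lambda}|a_k|^2 .
\]
Least-squares reconstruction from the rounded samples on $\Lambda$ therefore recovers $A$ with error energy at most $cn$. By Lemma~\ref{lem:maxent},
\[
\ent([A])\lesssim\ent\bigl([A_k],\,k\in\Lambda\bigr)\lesssim\alpha\sum_{k\in\Lambda}\E\log\det(I+A_k^\dagger A_k).
\]
Averaging over the $p$ shifts of $\Lambda$ completes the proof.
\end{proof}

Both capacity bounds rest on the following lemma. It says that a sequence which is almost annihilated by a large bandlimited matrix has little entropy.

\begin{lemma}\label{lem:key}
Let $y$ be a negligible sequence in $\Cx^M$ of finite differential entropy. Let $U$ be a $b$-limited sequence of $m\times M$ matrices, arbitrarily dependent on $y$, such that $L(U)<\infty$ and $Uy$ is negligible. If $(M+m-1)b<\theta<1$, then
\begin{equation}
h(y)+\ent([U]\,|\,y)+(1-\theta)L(U)\lesssim0 .
\end{equation}
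\end{lemma}
\begin{proof}
Let $w=(I+[U]^\dagger[U])^{1/2}y$. Since $\|w_k\|^2=\|y_k\|^2+\|[U_k]y_k\|^2$, the sequence $w$ is negligible. Hence
\begin{align*}
h(y)+\ent([U]\,|\,y)&=h(y\,|\,[U])+\ent([U])\\
&=h(w\,|\,[U])-L([U])+\ent([U])\\
&\lesssim-L(U)+\theta L(U).
\end{align*}
The first step expands $I(y;[U])$ in two ways, the second is a change of variables, and the third uses Lemmas~\ref{lem:maxent} and~\ref{lem:sample}.
\end{proof}

Finally, we need some facts about column spaces. If $P'$ is an orthogonal projector of rank $M$ and the columns of $Q_k$ form an orthonormal basis of the range of $H_k$, then
\begin{equation}\label{eq:proj}
\|P_k-P'\|=\sqrt2\,\|(I-P')Q_k\|\le\sqrt2\,\frac{\|(I-P')H_k\|}{\smin(H_k)}.
\end{equation}
For an $M\times N$ matrix $T$ with orthonormal rows, let $\tau_k=\smin(TQ_k)$. If $T$ is drawn from the unitarily invariant law, then the law of $\tau_k$ does not depend on $Q_k$, and $\E\log(1/\tau_k)\le\E\log(1/|\det TQ_k|)<\infty$. By averaging and stationarity, there is a deterministic $T$ for which $1/\tau$ is negligible.

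\begin{lemma}\label{lem:span}
Let $T$ be such that $1/\tau$ is negligible. If $a$ is a sequence in $\Cx^N$ for which $a/\sqrt\rho$ and $(I-P)a$ are negligible, then $a$ differs from a function of $([Ta],\hat P)$ by a negligible sequence.
\end{lemma}
\begin{proof}
Let $a^\circ_k$ minimize
\[
\|Tv-[Ta_k]\|^2+\|(I-\hat P_k/\sqrt\rho)v\|^2+\|v\|^2/\rho
\]
over $v$. This objective is negligible at $v=a$, hence also at $v=a^\circ$. For $e=a-a^\circ$ it follows that $Te$, $e/\sqrt\rho$, and $(I-\hat P/\sqrt\rho)e$ are negligible, and therefore so is $(I-P)e$. Finally, $\|Pe\|\le(\|Te\|+\|(I-P)e\|)/\tau$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}\label{sub:main}

We bound the capacity from above in Section~\ref{sub:upper} and from below in Section~\ref{sub:lower}. Together the two bounds give \eqref{eq:main}, and \eqref{eq:prelog} follows because $\Delta(\rho)=o(\log\rho)$.

\subsubsection{Capacity Upper Bound}\label{sub:upper}

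We prove slightly more than is needed here. Let $W$ be independent of $(H,Z)$. Let the input $x_k$ be a function of $(W,Y_1^{k-1})$, with $\sum_k\E\|x_k\|^2\le n$. We show that
\begin{equation}\label{eq:upper}
I(W;Y)\lesssim Mn\log\rho-\ent(\hat H)+\ent(\hat P).
\end{equation}
The choice $W=X_1^n$ then gives the upper bound in \eqref{eq:main}.

\emph{Reduction to a square channel.} Take $T$ as in Lemma~\ref{lem:span}, and set
\[
G=TH,\qquad \hat G=[\sqrt\rho G],\qquad y=TY/\sqrt\rho .
\]
Apply that lemma to $Y$ and to the columns of $\sqrt\rho H$. Together with Lemma~\ref{lem:maxent}, it gives
\begin{equation}\label{eq:reduce}
h(Y|\hat P)\lesssim h(TY)=Mn\log\rho+h(y),\qquad \ent(\hat H|\hat G,\hat P)\lesssim0 .
\end{equation}
Since $h(Y|W,H)=h(Z)\ge0$, we have $h(Y|W)\ge I(\hat H;Y|W)$. Therefore
\begin{align*}
I(W;Y)&\le h(Y)-\ent(\hat H)+\ent(\hat H|W,Y)\\
&\lesssim h(Y|\hat P)+\ent(\hat P)-\ent(\hat P|Y)-\ent(\hat H)+\ent(\hat P|W,Y)+\ent(\hat G|W,Y)\\
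&\lesssim Mn\log\rho-\ent(\hat H)+\ent(\hat P)+h(y)+\ent(\hat G|W,Y).
\end{align*}
The second step uses the chain rule and the second part of \eqref{eq:reduce}. The third uses the first part of \eqref{eq:reduce} and the fact that conditioning reduces entropy. It remains to prove that
\begin{equation}\label{eq:trade}
h(y)+\ent(\hat G|W,Y)\lesssim0 .
\end{equation}
In words, any uncertainty about the fading that survives decoding is paid for in output entropy.

\emph{A second explanation of the output.} Let $H'$ be a copy of $H$ given $(W,Y)$. The input is a function of $(W,Y)$, so $Z'=Y-\sqrt\rho H'x$ has the law of $Z$. Put $G'=TH'$ and $K=\sqrt\rho(G-G')$. Then
\begin{equation}\label{eq:Kx}
Kx=T(Z'-Z)\quad\text{and}\quad K/\sqrt\rho\quad\text{are negligible.}
\end{equation}
Let $m$ attain the minimum in \eqref{eq:gamma}. By Han's inequality, the joint entropy of $M$ random variables is at most $M/m$ times the average entropy of their $m$-element subsets. Hence there is a choice of $m$ rows of $K$, forming a sequence $V$, such that
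\begin{equation}\label{eq:han}
\ent(\hat G|W,Y)=\ent(\hat G|W,Y,H')\lesssim\ent([K]\,|\,W,Y,H')\le\frac Mm\,s,
\end{equation}
where $s=\ent([V]\,|\,W,Y,H')$.

\emph{A bandlimited annihilator of the output.} Fix $\epsilon>0$ such that $b=\beta+2\epsilon$ satisfies $\gamma_Mb<1$. Both $H$ and $H'$ have the fading law, so \eqref{eq:leak} shows that $V-\tilde V$ and $\sqrt\rho(G'-\tilde G')$ are negligible. Define
\[
U=\tilde V\adj(\tilde G'),
\]
where $\adj$ denotes the adjugate. This sequence is $Mb$-limited. Moreover,
\begin{equation}\label{eq:U}
U-V\adj(G')=(\tilde V-V)\adj(\tilde G')+\frac V{\sqrt\rho}\,\sqrt\rho\bigl(\adj(\tilde G')-\adj(G')\bigr)
\end{equation}
is negligible, being a polynomial in negligible sequences. Since $y=G'x+TZ'/\sqrt\rho$,
\[
V\adj(G')\,y=\det(G')\,Vx+\frac V{\sqrt\rho}\adj(G')\,TZ' ,
\]
which is negligible by \eqref{eq:Kx}. Thus $Uy$ is negligible.

By \eqref{eq:gamma} and $\gamma_Mb<1$, we can choose $\theta,\theta'<1$ with
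\[
\theta>(M+m-1)Mb,\qquad\theta'>(M+m-1)b,\qquad\theta+\Bigl(\frac Mm-1\Bigr)\theta'\le1 .
\]
Lemma~\ref{lem:key} now yields
\begin{equation}\label{eq:keyU}
h(y)+\ent([U]\,|\,y)\lesssim-(1-\theta)L(U).
\end{equation}

\emph{Recovering $V$ from $U$.} Let $S_k=G'_k/\det G'_k$ if $|\det G'_k|\ge\rho^{-1/2}$, and let $S_k=0$ otherwise. The sequence
\[
\kappa=\min\{\sqrt\rho,1/|\det G'|\}
\]
is negligible, because $G'$ has the law of $G$ and $|\det G|\ge(\tau\smin(H))^M$. Hence $S$ is negligible. By \eqref{eq:U}, so is $E=[U]G'-\det(G')V$. Where $|\det G'_k|\ge\rho^{-1/2}$ we have $\|V_k-[U_k]S_k\|=\kappa_k\|E_k\|$, and elsewhere this norm equals $\kappa_k\|V_k/\sqrt\rho\|$. Therefore $V-[U]S$ is negligible.

This gives two bounds on $s$. First, $S$ is a function of $H'$, and $y$ is a function of $Y$, so
\begin{equation}\label{eq:s1}
s\lesssim\ent([U]\,|\,W,Y,H')\le\ent([U]\,|\,y).
\end{equation}
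Second, $\tilde V$ is $b$-limited and differs from $[U]S$ by a negligible sequence. By Lemma~\ref{lem:sample},
\begin{equation}\label{eq:s2}
s\lesssim\ent([\tilde V])\lesssim\theta'L(\tilde V)\lesssim\theta'L(U).
\end{equation}
In \eqref{eq:han}, write $(M/m)s=s+(M/m-1)s$. Apply \eqref{eq:s1} to the first term and \eqref{eq:s2} to the second. With \eqref{eq:keyU} we obtain
\[
h(y)+\ent(\hat G|W,Y)\lesssim\Bigl(\theta+\Bigl(\frac Mm-1\Bigr)\theta'-1\Bigr)L(U)\le0 .
\]
This proves \eqref{eq:trade} and hence \eqref{eq:upper}.

\subsubsection{Capacity Lower Bound}\label{sub:lower}

The argument of this section needs only that $N=M$, or $M=1$, or $M(M+1)\beta<1$. One of these holds whenever $\beta<1/\gamma_M$.

Let the $Mn$ input symbols be IID and uniform on the disc of radius $1/\sqrt M$. Since $Y-\hat HX$ is negligible,
\begin{equation}\label{eq:l1}
h(Y|X)\le\ent(\hat H)+h(Y|X,\hat H)\lesssim\ent(\hat H).
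\end{equation}
For every realization of $H_k$, the conditional differential entropy of $Y_k$ is at least $M\log\max\{1,\rho\smin(H_k)^2\}-c$. If $\rho\smin(H_k)^2\ge1$, this follows by conditioning on the part of the noise in the range of $H_k$. Otherwise it follows by conditioning on $X_k$. Hence $h(Y|H)\gtrsim Mn\log\rho$, and
\begin{equation}\label{eq:l2}
h(Y)=h(Y|\hat P)+\ent(\hat P)-\ent(\hat P|Y)\gtrsim Mn\log\rho+\ent(\hat P)-\ent(\hat P|Y).
\end{equation}
By \eqref{eq:l1} and \eqref{eq:l2}, the lower bound in \eqref{eq:main} follows once we show that
\begin{equation}\label{eq:blind}
\ent(\hat P|Y)\lesssim0 .
\end{equation}
For $N=M$ this is trivial, so let $N>M$. We use a matrix version of the cross-relations of blind channel identification \cite{X95}.

Let $(H',X',Z')$ be a copy of $(H,X,Z)$ given $Y$, and let $P'$ be the projector associated with $H'$. Denote the columns of $H$ by $H^{(1)},\dots,H^{(M)}$. For a set $R$ of $M+1$ receive antennas, let the subscript $R$ select the corresponding rows. Define a sequence $f$ of row vectors by
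\[
f(t)=\sqrt\rho\,\det\bigl(H'_R,\,H^{(t)}_R\bigr),\qquad t=1,\dots,M .
\]
Since $\sqrt\rho HX=\sqrt\rho H'X'+Z'-Z$, the sequence $fX=\det(H'_R,(Z'-Z)_R)$ is negligible.

We claim that $f$ itself is negligible. For $M=1$ this holds because $1/X$ is negligible. For $M\ge2$, choose $b=\beta+2\epsilon$ and $\theta$ with $M(M+1)b<\theta<1$. Define $U$ like $f$, but with $\tilde H$ and $\tilde H'$ in place of $H$ and $H'$. Then $U$ is $(M+1)b$-limited, and $U-f$ is negligible. Lemma~\ref{lem:key} with $m=1$ and $y=X$ gives $(1-\theta)L(U)\lesssim-h(X)\lesssim0$, which proves the claim.

By the Cauchy--Binet formula, the sum of $\|f\|^2$ over all sets $R$ equals
\[
\rho\,\det(H'^\dagger H')\,\|(I-P')H\|^2 .
\]
Together with \eqref{eq:proj}, this bounds $\sqrt\rho\|P-P'\|$ by a negligible sequence times $\smin(H')^{-M}\smin(H)^{-1}$. It is also bounded by $c\sqrt\rho$. Hence $\sqrt\rho(P-P')$ is negligible, and
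\[
\ent(\hat P|Y)=\ent(\hat P|Y,H')\lesssim0 .
\]
This proves \eqref{eq:blind} and completes the proof of Theorem~\ref{thm:main}.

\subsection{Proof of Corollary~\ref{cor:square}}\label{sub:square}

We use the following bound, whose pre-log form is due to Geiger and Koch \cite{GK19}.

\begin{lemma}\label{lem:gauss}
Let $A$ be a stationary vector process of finite second moment, with spectral distribution function $F_A$. Then $r_A(\rho)\le\int\log\det(I+\rho F_A')\,d\lambda+c'$, where $c'$ depends only on the dimension. If $A-\E A$ is circularly-symmetric Gaussian, the reverse inequality holds with $-c'$ in place of $c'$.
\end{lemma}
\begin{proof}
Let $B=\sqrt\rho A+Z$, with $Z$ standard Gaussian of the appropriate dimension. By Lemma~\ref{lem:maxent}, both $\ent([\sqrt\rho A]|B)$ and $h(B|[\sqrt\rho A])$ are at most $c'n$. Thus $\ent([\sqrt\rho A])$ is within $c'n$ of $I(A;B)$. Next, $I(A;B)\le\log\det(I+\rho\Sigma_n)$, where $\Sigma_n$ is the covariance matrix of $A_1^n$, with equality in the Gaussian case. Finally, $n^{-1}\log\det(I+\rho\Sigma_n)$ converges to the stated integral by the multivariate Szeg\H{o} theorem \cite{WM57}.
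\end{proof}

By dominated convergence, the integral divided by $\log\rho$ tends to $\int\rank F_A'\,d\lambda$. Also, a scalar process with spectrum in an interval of length $b$ satisfies $r_A\le b\log\rho+O(1)$, with equality for a flat Gaussian spectrum.

For $N=M$ we have $r_P=0$, so \eqref{eq:square} follows from Theorem~\ref{thm:main} and Lemma~\ref{lem:gauss}. The Gaussian counterpart has the same bandwidth. Its one-dimensional marginal is supported on a complex affine space that contains the support of $H_1$. The determinant is a nonzero polynomial on this space, so its log-modulus is integrable under the Gaussian law. The counterpart thus has full rank and bounded $\Delta$, and the remaining claims follow from the Gaussian case of Lemma~\ref{lem:gauss}.

\subsection{Proof of Theorem~\ref{thm:ray}}\label{sub:ray}

From here on only pre-logs matter. We let the constants depend on the law and on $\epsilon$, but not on $\rho$ or $n$. We also allow any function that is $o(\log\rho)$ in place of $\Delta$. Write $\mathcal I_t=[a_t,a_t+\beta_t]$ and
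\[
D=\sum_{s<t}|\beta_s-\beta_t|=\sum_{s,t}(\beta_s-\beta_t)^+ .
\]
By \eqref{eq:prelog}, it suffices to bound $r_H-r_P$ by $(D+o(1))\log\rho$ from above and, under the positivity assumption, from below. We use only that $(M+1)\beta<1$.

\subsubsection{Upper Bound on $r_H-r_P$}\label{sub:rayup}

Let $H'$ be a copy of the whole fading process given $\hat P$, and let $H^\circ$ consist of its first $M+1$ rows. Let $g^{(s)}$ consist of the first $M+1$ entries of $\sqrt\rho H^{(s)}$. Lemma~\ref{lem:span} applies with $T$ selecting the first $M$ rows, because their determinant has an integrable log-modulus. Hence
\begin{equation}\label{eq:cols}
\ent(\hat H)-\ent(\hat P)\le\ent(\hat H|\hat P,H')\lesssim\sum_{s=1}^M\ent([g^{(s)}]\,|\,H').
\end{equation}
Fix $s$ and write $g=g^{(s)}$. Since $\sqrt\rho(P-P')$ is bounded, $g$ is within a negligible distance of the range of $H^\circ$. Thus $\det(H^\circ,g)$ is negligible. We show that this linear constraint leaves about $n\sum_t(\beta_s-\beta_t)^+$ dimensions of $g$ undetermined.

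\emph{The band edges.} Split $H^\circ=E+R$ as follows. The $(t,t)$ entry of $E$ is the spectral component of $H^\circ(t,t)$ within $\epsilon$ of the upper end of $\mathcal I_t$. The $(t+1,t)$ entry is the component of $H^\circ(t+1,t)$ within $\epsilon$ of the lower end. All other entries of $E$ vanish. The $2M$ components have positive variance, and $E$ is independent of $R$.

Project each component as in \eqref{eq:leak}, and add to it an independent $\mathcal{CN}(0,1/n)$ multiple of one tone of its band. Call the result $\bar E$, and let $B=\bar E+R$. Then $\sqrt\rho(B-H^\circ)$ is negligible. By \eqref{eq:leak}, each nonzero entry of $\bar E_k$ is Gaussian with bounded variance. This variance is at least $1/n$ for all $k$, and at least a positive constant for all but $O(1)$ values of $k$.

Define the linear map $\Phi_B(v)=(\det(B_k,v_k))_{k=1}^n$. Let $\tilde g$ be the projection of $g$ associated with $\mathcal I_s$. Then $g-\tilde g$ and $\Phi_B(\tilde g)$ are negligible.

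\emph{A subspace on which $\Phi_B$ is well conditioned.} Let $l_j=\min\{\beta_j,\beta_s\}$ for $j\le M$, and $l_{M+1}=\beta_s$. Let $\mathcal E$ be the space of sequences in $\Cx^{M+1}$ whose $j$th entry lies in $\V([a_s,a_s+l_j-5M\epsilon])$; an empty interval gives the zero space. The codimension of $\mathcal E$ in the space onto which $g$ was projected is
\begin{equation}\label{eq:codim}
d\le n\Bigl(\sum_t(\beta_s-\beta_t)^++7M(M+1)\epsilon\Bigr)+O(1).
\end{equation}
Let $A_B$ be the restriction of $\Phi_B$ to $\mathcal E$. We claim that
\begin{equation}\label{eq:logdet}
\E\log\det(A_B^\dagger A_B)\ge-cn-o(n).
\end{equation}

The use of subharmonicity for such a bound follows \cite{K14}. The maximal minors of $A_{z\bar E+R}$ are polynomials in $z$ of degree at most $M\dim\mathcal E$. Their coefficients of that degree are the maximal minors of $A_{\bar E}$. The logarithm of the norm of a vector of polynomials is subharmonic. Applying this to the reversed polynomials, we see that the average of $\log\det(A_{z\bar E+R}^\dagger A_{z\bar E+R})$ over $|z|=1$ is at least $\log\det(A_{\bar E}^\dagger A_{\bar E})$. The law of $(z\bar E,R)$ is the same for all $|z|=1$. It therefore suffices to prove \eqref{eq:logdet} for $\bar E$ in place of $B$.

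Since $\bar E$ is bidiagonal,
\[
\Phi_{\bar E}(v)=\sum_{j=1}^{M+1}\pm\,\pi_j\,v(j),\qquad
\pi_j=\prod_{t<j}\bar E(t,t)\prod_{t\ge j}\bar E(t+1,t).
\]
The frequencies of $\pi_j$ lie within $2M\epsilon$ of $\sum_ta_t+\sum_{t<j}\beta_t$. For $v\in\mathcal E$, the $M+1$ summands therefore occupy disjoint frequency intervals. These lie in an interval of length at most $(M+1)\beta<1$, so the summands are orthogonal.

Thus $A_{\bar E}^\dagger A_{\bar E}$ is block diagonal. Its $j$th block is the compression of $\operatorname{diag}(|\pi_{j,k}|^2)$ to the span of some number $d_j\le n$ of tones. By Jensen's inequality in an eigenbasis of the block, and because tones have constant modulus, the log-determinant of the block is at least
\[
\frac{d_j}n\sum_{k=1}^n\log|\pi_{j,k}|^2 .
\]
By the variance bounds above, the expectation of this is at least $-cn-O(\log n)$. This proves \eqref{eq:logdet}.

We also have $\E\tr(A_B^\dagger A_B)\le cn$. Hence the singular values $\sigma_i$ of $A_B$ satisfy
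\begin{equation}\label{eq:sv}
\sum_i\E\log(1+\sigma_i^{-2})\le\E\tr(A_B^\dagger A_B)-\E\log\det(A_B^\dagger A_B)\lesssim0 .
\end{equation}

\emph{Describing $g$ given $B$.} Write $\tilde g=g_1+g_2$ with $g_1\in\mathcal E$ and $g_2\perp\mathcal E$. We describe $g$ in three stages.
\begin{enumerate}
\item Round the $d$ coordinates of $g_2$ in an orthonormal basis, obtaining $g_2^\circ$. Since $\E\|g_2\|^2\le c\rho n$, Lemma~\ref{lem:maxent} and Jensen's inequality bound the entropy of $g_2^\circ$ by $(1+\epsilon)d\log\rho+cn$.
\item Give $[A_Bg_1]$. The sequence $A_Bg_1+\Phi_B(g_2^\circ)=\Phi_B(\tilde g)+\Phi_B(g_2^\circ-g_2)$ is negligible, so this costs conditional entropy $\lesssim0$.
\item Let $g_1^\circ$ be the least-squares estimate of $g_1$ from $[A_Bg_1]$, so $\|A_B(g_1-g_1^\circ)\|^2\le n$. In the right singular basis, $g_1-g_1^\circ$ has coordinates $w_i/\sigma_i$ with $\sum_i|w_i|^2\le n$. Round these coordinates. By Lemma~\ref{lem:maxent} and \eqref{eq:sv}, this costs entropy $\lesssim0$.
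\end{enumerate}
These data determine $g$ up to a negligible error. Since $B$ is a function of $H'$ and of independent randomness,
\[
\ent([g]\,|\,H')\lesssim(1+\epsilon)\,d\log\rho .
\]
Combine this with \eqref{eq:cols} and \eqref{eq:codim}. Letting $n\to\infty$, then $\rho\to\infty$, and then $\epsilon\downarrow0$ gives $r_H-r_P\le(D+o(1))\log\rho$.

\subsubsection{Lower Bound on $r_H-r_P$}

We exhibit changes of the fading that leave its column space unchanged.

\begin{lemma}\label{lem:perturb}
Let $H$, $H^\star$, and $\Gamma$ be jointly stationary with finite second moments, and let $H^\star_k$ have the same column space as $H_k$. Let $\Gamma$ be independent of a random element $\Omega$ that determines $H$. Assume that $\Gamma_k$ is the image of $H_k^\star-H_k$ under a linear map that is determined by $\Omega$ and has norm at most $c/\smin(H_k)$. Then
\[
r_P+r_\Gamma\le r_{H^\star}+o(\log\rho).
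\]
\end{lemma}
\begin{proof}
Let $\hat H^\star=[\sqrt\rho H^\star]$. Apply \eqref{eq:proj} to $H^\star$, with $P'$ a rank-$M$ projector whose range contains the columns of $\hat H^\star_k$. This gives $\ent(\hat P|\hat H^\star)\lesssim0$.

Next, estimate $\sqrt\rho\,\Gamma_k$ from $(\hat H_k^\star,\Omega)$ by the linear map if $\smin(H_k)\ge\rho^{-1/2}$, and by zero otherwise. The error is negligible, so
\[
\ent([\sqrt\rho\,\Gamma])=\ent([\sqrt\rho\,\Gamma]\,|\,\Omega)\lesssim\ent(\hat H^\star|\Omega)\le\ent(\hat H^\star|\hat P).
\]
Adding $\ent(\hat P)$ to both sides and using $\ent(\hat P,\hat H^\star)\lesssim\ent(\hat H^\star)$ proves the claim.
\end{proof}

Let $\Gamma$ be an $M\times M$ process, independent of $H$, with independent entries. If $\beta_t<\beta_s$, let $\Gamma(t,s)$ be unit-variance Gaussian with a flat spectrum on $[a_s-a_t,\,a_s-a_t+\beta_s-\beta_t]$. Otherwise let $\Gamma(t,s)=0$. Then $r_\Gamma=D\log\rho+O(1)$.

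The matrix $\Gamma_k$ is nilpotent, so $H^\star=H(I+\Gamma)$ has the same column spaces as $H$. The spectra of the entries in column $s$ of $H^\star$ still lie in $\mathcal I_s$. Under the positivity assumption, Lemma~\ref{lem:gauss} thus gives
\[
r_{H^\star}\le N\sum_s\beta_s\log\rho+O(1)=r_H+o(\log\rho).
\]
Lemma~\ref{lem:perturb}, with $\Omega=H$ and the pseudoinverse of $H_k$ as the linear map, yields $r_H-r_P\ge(D-o(1))\log\rho$. This completes the proof of Theorem~\ref{thm:ray}. The number $D$ is the analog of the familiar count of unimodular transformations that preserve the column degrees of a minimal polynomial basis \cite{F75}.

\subsection{Proof of Note~\ref{note:worst}}\label{sub:worst}

The second part of \eqref{eq:reduce} gives $r_H-r_P\le r_G+o(\log\rho)$. The process $G$ has $M^2$ entries of bandwidth $\beta$, so $\Pi\ge M-M^2\beta$.

For the example, let $\xi$ be an $N\times M$ array of independent sequences of IID uniform signs. Obtain $A$ by passing each of them through an ideal unit-energy filter with passband $[0,\epsilon]$. Let $B$ be an independent $M\times M$ process whose entries are IID unit-variance Gaussian processes with a flat spectrum on $[0,\beta-\epsilon]$. Set
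\[
H_k=A_kB_k/\sqrt M .
\]
This process is ergodic, because it is a stationary function of independent mixing processes. Its entries have zero mean and unit variance, are uncorrelated, and share one spectrum on $[0,\beta]$. By Theorem~\ref{thm:ray}, its Gaussian counterpart has pre-log $M$.

Each entry of $A_k$ is a random-sign series with infinitely many nonzero terms and hence has no atoms. The entries are independent, so $A_k$ and $H_k$ have rank $M$ almost surely.

The projector $P_k$ is a stationary function of $\xi$. Entropy rate does not increase under stationary coding, so $r_P\le MN\log2$. Given $\xi$, the process $B$ can be recovered from $H$ as in the proof of Lemma~\ref{lem:perturb}. Hence
\[
r_H\ge r_B-o(\log\rho)=M^2(\beta-\epsilon)\log\rho-o(\log\rho),
\]
and \eqref{eq:prelog} gives the claim.

\subsection{Proof of Note~\ref{note:indep}}\label{sub:indep}

Take distinct primes $p_1,\dots,p_N>2/\beta$, and let $p$ be their product. Let $\Theta$ be uniform on $\{0,\dots,p-1\}$, and put $\zeta_k=e^{2\pi i(k+\Theta+1/2)/p}$. Define the first column of the fading by
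\[
H_k(j,1)=\bigl(1-\zeta_k^{\,p/p_j}\bigr)\,g_k(j)/\sqrt2,\qquad j=1,\dots,N,
\]
where $g(j)$ is unit-variance Gaussian with a flat spectrum on $[0,\beta-1/p_j]$. Let all other entries be unit-variance Gaussian with a flat spectrum on $[0,\beta]$. All these Gaussian processes and $\Theta$ are independent.

The entry $H(j,1)$ depends on $\Theta$ only modulo $p_j$. By the Chinese remainder theorem, the entries of $H$ are independent. The process is ergodic, being driven by a cyclic rotation and an independent mixing process. It has full rank because $\zeta_k^{p/p_j}\ne1$. The spectrum of every entry has support $[0,\beta]$, so the Gaussian counterpart has pre-log $M$ by Theorem~\ref{thm:ray}.

Let $\Gamma$ be an independent scalar Gaussian process with a flat spectrum on $[0,1/p]$. Obtain $H^\star$ from $H$ by adding $\Gamma_kH_k^{(1)}/(1-\zeta_k)$ to the second column. This preserves the column space. Since
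\[
\frac{1-\zeta^{p/p_j}}{1-\zeta}=\sum_{l=0}^{p/p_j-1}\zeta^l ,
\]
the added term has finite variance and spectrum in $[0,\beta]$. Therefore
\[
r_{H^\star}\le r_{H^{(1)}}+N(M-1)\beta\log\rho+O(1)=r_H+O(1).
\]
Lemma~\ref{lem:perturb} with $\Omega=(H,\Theta)$ gives $r_H-r_P\ge(1/p-o(1))\log\rho$. Hence $\Pi\le M-1/p$.

\subsection{Proof of Note~\ref{note:sharp}}\label{sub:sharp}

Here $r_P=0$ and $r_H=M^2\beta\log\rho+O(1)$. The right-hand side of \eqref{eq:prelog} is thus $M-M^2\beta<M-1$. Now silence one transmit antenna. Since $(M-1)M\beta<1$, the bounds of Sections~\ref{sub:lower} and~\ref{sub:rayup} apply to the remaining $M\times(M-1)$ channel, with $D=0$. They give $\Pi\ge M-1$.

\section{Extension to Feedback and Multiple Access}\label{sec:ext}

Theorem~\ref{thm:main} is insensitive to what the transmitter is allowed to do. Let the fading be ergodic and $\beta<1/\gamma_M$.

Suppose first that the transmitter receives noiseless causal feedback and is subject only to an average-power constraint. Take $W$ in \eqref{eq:upper} to be the message. Fano's inequality then shows that the upper bound in \eqref{eq:main} remains valid.

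Suppose instead that the $M$ antennas belong to separate users, each with the peak constraint $|x|^2\le1/M$. The inputs of Section~\ref{sub:lower} are independent across antennas and satisfy this constraint. The lower bound in \eqref{eq:main} is therefore an achievable sum rate.

Consequently, feedback, transmitter cooperation, and relaxation of the peak constraint together gain at most $2c(1+\Delta(\rho))$ nats. The input that achieves this depends neither on the fading law nor on the SNR.

\section{Summary and Discussion}\label{sec:sum}

For underspread channels with $N\ge M$, we have expressed capacity through the entropy rates of the quantized fading and of its quantized column space. The expression holds for every full-rank stationary law. It is accurate to within a constant when the log-determinant of the fading is integrable.

The formula has a simple reading. The output lies in the column space of the fading up to noise, so the receiver learns this space without any training. What must be paid for is the choice of a basis within it. In a square channel the basis is the whole fading matrix. Entropy is then purely harmful, and the Gaussian law, having the most, is the worst. In a tall channel, spatially white Gaussian fading moves so generically that the column space reveals the basis as well, to first order. Laws with less entropy can hide it in the basis, where it costs rate.

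Three questions are not settled here. We have not treated $M>N$, where the transmitter can choose which part of the fading to excite. The exact bandwidth threshold is undetermined; Note~\ref{note:sharp} locates it only up to a factor $1+O(M^{-1/2})$. Finally, the entries in Note~\ref{note:indep} are independent but not identically distributed, and we do not know whether every law with IID entries attains the pre-log $M$ when $N>M$.

\end{document}
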